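\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\R}{\mathbb R}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Expansive flows of surfaces via a return map]{Expansive Flows of Surfaces via a First Return Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Artigue's characterization of the expansive flows of compact surfaces. It is based on one first return map, and its only dynamical prerequisites are local cross sections and the Poincar\'e--Bendixson theorem.
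\end{abstract}
\maketitle

\section*{Introduction}

No compact surface carries a flow that is expansive in the sense of Bowen and Walters \cite{BW}, as was shown in \cite{HS}. The weaker definition of Komuro \cite{K} allows singular points, and Artigue determined the surface flows that satisfy it \cite[Theorem 6.1]{A}. If there are no singularities of index 0, they are the flows whose singularities are of saddle type and whose separatrices form a dense set. Equivalently, they are the flows with a finite nonempty singular set and with neither wandering nor periodic points. Here we give a simpler proof of this theorem in its full generality: the flow is only continuous, and the surface may be non-orientable and have boundary.

The proof in \cite{A} excludes wandering points by means of the flow box decomposition of Gutierrez \cite{G} and the analysis of sectors in \cite{Ha}. A second argument gives the density of the separatrices. It uses a closed transversal, the classification of circle homeomorphisms, and the theorems of \cite{BW,JU} on expansive suspensions and on the circle. The converse passes through adapted neighborhoods of the saddles and a comparison of two definitions of expansiveness. The later treatment in \cite{A2} also rests on the box decomposition and on sectors. We need none of these tools.

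The proof of the result, Theorem \ref{main} below, runs as follows. We fix finitely many small disjoint cross sections and study the first return map to their union. The main simplification comes from Lemma \ref{carry}: the flow cannot carry a given transversal arc into every subarc of another one. As a consequence, an arc that avoids finitely many specified separatrices has a subarc that stays thin forever. So an expansive flow has finitely many separatrices with dense union, and the wandering, periodic and irrational cases are handled by the same argument. For the converse we put the endpoints of the sections on separatrices. Two orbits that stay close can never pass on opposite sides of a discontinuity of the return map, so no separatrix lies between them.

Several ingredients are borrowed. The idea that a separatrix lying between two orbits drives them apart at a saddle is from \cite{A}, and the isolation of the singularities is used in \cite{A2}. Finite systems of sections come from \cite{BW}. Observation \eqref{exit} is standard in the theory of isolated invariant sets \cite{Co}, and Lemma \ref{trap} is Bendixson's parabolic sector. Lemma \ref{carry} is a flow version of a familiar argument about intervals mapped into themselves (compare the contraction principle in \cite{MS}). The proof of Proposition \ref{dense} adapts the usual construction of the induced map of an interval exchange \cite{KH}; for the general structure of flows without wandering points see \cite{CGL}.

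\subsection*{Description of the content}
Section 1 contains the definitions and the classical results that we quote. In Section 2 we construct the return map. Section 3 provides the tools for excluding wandering and periodic points. In Section 4 we obtain dense separatrices from the absence of such points. In Section 5 we deduce expansiveness from dense separatrices. Section 6 assembles the theorem and deals with the boundary.

\section{Expansive flows}

Let $\phi$ be a continuous flow on a compact connected surface $S$ with a metric $\dist$. We write $\sing$ for the set of fixed points, or \emph{singularities}. The other points are \emph{regular}, and only regular points are called \emph{periodic}. A point is \emph{wandering} if it has a neighborhood $V$ with $\phi_t(V)\cap V=\emptyset$ for all large $t$. The remaining points form the set $\Omega(\phi)$.

\begin{df}
A \emph{$\delta$-pair} consists of two curves $x(t)=\phi_{g(t)}(x_0)$ and $y(t)=\phi_{h(t)}(y_0)$, where $g,h$ are increasing homeomorphisms of $\R$, such that $\dist(x(t),y(t))<\delta$ for all $t\in\R$. The flow is \emph{expansive} if for every $\beta>0$ there is $\delta>0$ such that, for every $\delta$-pair, $x(0)$ and $y(0)$ lie in an orbit segment of diameter less than $\beta$.
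\end{df}

This is the definition of \cite{A}, written symmetrically in the two orbits. By compactness it does not depend on the metric.

A regular orbit that converges to $p\in\sing$ as $t\to+\infty$ (resp.\ $t\to-\infty$) is a \emph{stable} (resp.\ \emph{unstable}) \emph{separatrix} of $p$. An orbit that does both is \emph{homoclinic}. An isolated point of $\sing$ is of \emph{saddle type} if its number of separatrices is finite and positive. We call these separatrices its \emph{prongs}, counting a homoclinic orbit twice. The prongs cut a small neighborhood of $p$ into $n_h$ hyperbolic sectors. The \emph{index} of $p$ is $1-n_h/2$ if $p\notin\partial S$ and $1-n_h$ if $p\in\partial S$. In particular, an interior saddle with exactly two prongs has index 0.

\medskip
\emph{From here to the end of Section 5 we assume that $\partial S=\emptyset$.}
\medskip

A \emph{local cross section} is a compact arc $l$ such that $\phi$ is injective on $[-\tau,\tau]\times l$ for some $\tau>0$. We write $\partial l$ for its endpoints and $\inte l=l\setminus\partial l$. The \emph{flow box} $\phi_{(-\tau,\tau)}(\inte l)$ is open. By a \emph{section} we mean a nondegenerate compact arc in the interior of a local cross section, so that a section can always be prolonged at both ends. Its subarcs are written $[a,b]$ and $(a,b)$.

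Besides the Jordan--Schoenflies theorem and invariance of domain, we quote only the following classical facts about continuous flows \cite{W,H1,H2}; see also \cite{Ci}.
\begin{itemize}
\item[(CS)] Every regular point is in the interior of a section.
\item[(PB)] Let $D$ be a closed disc in a chart. If a half-orbit lies in $D$ and $y$ is a regular point of its limit set, then either $y$ is periodic or both limit sets of $y$ consist of singularities. Every periodic orbit in $D$ surrounds a singularity.
\end{itemize}

\section{The return map}

In this section we first isolate the singularities and then reduce the flow to a map of finitely many arcs.

\begin{df}
An \emph{isolating disc} of $p\in\sing$ is a closed disc $D$ with $p\in\inte D$ that contains no whole orbit other than $\{p\}$.
\end{df}

Smaller discs around $p$ and the discs $\phi_t(D)$ are then isolating too. A half-orbit contained in $D$ converges to $p$, because its limit set is invariant. Suppose that $x_n\to z$, that the forward orbit of $z$ lies in $\inte D$, and that the forward orbit of $x_n$ first meets $\partial D$ at $w_n$. The time from $x_n$ to $w_n$ tends to infinity, and therefore
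\begin{equation}\label{exit}
\text{the backward orbit of each limit point of $(w_n)$ lies in $D$.}
\end{equation}

\begin{lemma}\label{prongs}
If $p$ has an isolating disc and finitely many separatrices, then it has a stable and an unstable separatrix.
\end{lemma}

\begin{proof}
Take regular points $x_n\to p$ on no separatrix of $p$. Their forward orbits leave the disc, so \eqref{exit} with $z=p$ gives an unstable separatrix. Reversing time gives a stable one.
\end{proof}

\begin{lemma}\label{isolate}
Every singularity has an isolating disc in each of the following cases:
\begin{enumerate}
\item[(a)] the singularities are of saddle type;
\item[(b)] $\sing$ is finite, $\Omega(\phi)=S$ and there are no periodic points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a small disc around $p$ with no other singularity. By (PB) it suffices to show that $D$ contains no periodic or homoclinic orbit.

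In case (a) take $D$ so small that it contains no whole separatrix of $p$. A periodic orbit in $D$ would surround $p$, and hence enclose such a separatrix.

In case (b), a homoclinic orbit in $D$ would bound, together with $p$, an invariant open disc without singularities. As $\Omega(\phi)=S$, some orbit meets a section in this disc twice. The orbit segment between two consecutive intersections, closed up along the section, bounds a compact disc without singularities that is positively or negatively invariant. By (PB) it contains a periodic orbit, a contradiction.
\end{proof}

For the rest of this section assume that every singularity has an isolating disc, so that $\sing$ is finite. Fix pairwise disjoint isolating discs $D_p$ and $\epsilon>0$ such that $B_{3\epsilon}(p)\subset D_p$ for all $p$. The discs and $\epsilon$ can be taken as small as we wish.

\begin{lemma}\label{system}
There are pairwise disjoint sections $\Sigma_1,\dots,\Sigma_m$ of diameter less than $\epsilon$ such that the set $\inte\Sigma=\bigcup_i\inte\Sigma_i$ meets every regular orbit and every orbit segment of diameter at least $\epsilon$.
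\end{lemma}

\begin{proof}
Let $K$ be the complement of the open balls $B_{\epsilon/4}(p)$, $p\in\sing$. It meets every regular orbit. Take $r>0$ such that orbit segments of duration $r$ have diameter less than $\epsilon/4$. By (CS) we can cover $K$ with finitely many sets $\phi_{(-r/2,r/2)}(l)$, where each $l$ is a section. We treat these sections one at a time.

Let $F$ be the union of the arcs $\Sigma_i$ chosen so far, and let $x\in l$. The orbit of $x$ meets $F$ at a discrete set of times. So a short arc around $x$, in a fixed prolongation of $l$, is moved off $F$ by $\phi_t$ for all $t$ in some interval, which may be taken as close to $0$ as we wish. Cover $l$ by the interiors of finitely many such arcs and move them by distinct small times. The resulting arcs are disjoint from $F$ and from each other, and we add them to the family.

At the end every point of $K$ reaches $\inte\Sigma$ in a time $|t|<r$. Take an orbit segment that misses $\inte\Sigma$ and delete a piece of duration $r$ at each end. What remains, if anything, misses $K$ and so lies in one ball $B_{\epsilon/4}(p)$. Hence the segment has diameter less than $\epsilon$.
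\end{proof}

Put $\Sigma=\bigcup_i\Sigma_i$ and $\partial\Sigma=\bigcup_i\partial\Sigma_i$. Prolong the $\Sigma_i$ at both ends to pairwise disjoint sections with union $\Sigma'$, and fix $\tau>0$ such that $\phi$ is injective on $[-2\tau,2\tau]\times\Sigma'$.

Let $N$ be the set of points of $\Sigma$ that never return to $\Sigma$ in positive time. On $\Sigma\setminus N$ we have the first return time $T>4\tau$ and the injective \emph{return map} $f(x)=\phi_{T(x)}(x)$. Both are continuous at $x$ whenever $f(x)\notin\partial\Sigma$.

Let $x$ be regular. If $\omega(x)$ contains a regular point, then it meets $\inte\Sigma$. Otherwise $\omega(x)$, being connected, is a single singularity. This shows the following.
\begin{itemize}
\item[($*$)] Each stable separatrix contains exactly one point of $N$. The forward orbit of a regular point that is not on a stable separatrix crosses $\inte\Sigma$ infinitely often.
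\end{itemize}
All of this also applies to the reversed flow, with the same $\Sigma$.

\begin{lemma}\label{trap}
If $a\ne b$ are points of $N$ in the same $\Sigma_i$, then some $D_p$ contains an open set $\Delta$, disjoint from $[a,b]$, such that $\phi_t(x)\in\Delta$ for all $x\in(a,b)\cup\Delta$ and $t>0$. In particular the points of $(a,b)$ are wandering.
\end{lemma}

\begin{proof}
The forward orbits of $a$ and $b$ have diameter at most $\epsilon$. If $p$ is the limit of the first one, then both of them and $[a,b]$ lie in $B_{3\epsilon}(p)$, so both converge to $p$. Since $a,b\in N$, these three arcs and $p$ form a Jordan curve. Let $\Delta\subset D_p$ be its inside.

An orbit can enter or leave $\Delta$ only through $[a,b]$, and the half-boxes $\phi_{(-\tau,0)}((a,b))$ and $\phi_{(0,\tau)}((a,b))$ lie on opposite sides of the curve. If the first were inside, the closure of $\Delta$ would be negatively invariant and $D_p$ would contain the whole orbit of $a$. So the second is inside, and $\Delta$ is positively invariant.
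\end{proof}

\section{Wandering points}

The aim of this section is to find $\delta$-pairs away from a finite set of separatrices.

A \emph{holonomy} from a section $I$ into a section $J$ is a map $I\to J$ of the form $x\mapsto\phi_{\theta(x)}(x)$ with $\theta$ continuous. It is locally injective, hence a homeomorphism onto a subarc of $J$. Inverses and compositions of holonomies are holonomies.

\begin{lemma}\label{carry}
For any two sections $I$ and $J$ there is a subarc of $J$ that contains no holonomy image of $I$.
\end{lemma}

\begin{proof}
Suppose not, and let $I'\subset J$ be a holonomy image of $I$. A proper subarc of $I'$ contains another one, so there is a holonomy $x\mapsto\phi_{\theta(x)}(x)$ from $I'$ onto a proper subarc of itself. The zero set of $\theta$ is open and closed in $I'$, and the map is not the identity, so $\theta$ never vanishes. A fixed point of the map therefore lies on a periodic orbit. This orbit meets every holonomy image of $I$, hence every subarc of $J$. But a periodic orbit meets a section in a finite set.
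\end{proof}

\begin{prop}\label{thin}
Suppose that every singularity has an isolating disc, and let $\delta>0$. Then there is a finite union $W$ of separatrices such that every nonempty open invariant set disjoint from $W$ contains a $\delta$-pair formed by two different orbits.
\end{prop}

\begin{proof}
Construct $\Sigma$ with discs $D_p$ of diameter less than $\delta$ and with $3\epsilon<\delta$. Let $Z$ be the set of points of $N$ that do not lie between two other points of $N$ in the same $\Sigma_i$. It has at most $2m$ points. Let $W$ be the union of their orbits and of the corresponding orbits for the reversed flow.

Call an arc \emph{thin} if for any two of its points $x,y$ there is an increasing homeomorphism $h$ of $[0,\infty)$ with $\dist(\phi_{h(t)}(x),\phi_t(y))<\delta$ for all $t\geq0$. We will show that every arc $J\subset\Sigma\setminus W$ has a thin subarc. This suffices. Indeed, the given open set contains such an arc $J$, and its thin subarc has in turn a subarc that is thin for the reversed flow. Since an orbit meets a section in a countable set, this last arc contains points of two different orbits.

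\emph{Case 1: some $x\in J$ lies on a stable separatrix.} The forward orbit of $x$ contains a point of $N\setminus Z$, so at some time $t_0>0$ it is in a set $\Delta$ given by Lemma \ref{trap}. A short subarc containing $x$ keeps diameter less than $\delta$ up to time $t_0$, and lies in $\Delta\subset D_p$ from then on. It is thin, with $h(t)=t$.

\emph{Case 2: $J$ meets no stable separatrix.} Consider the finite set
\[
E=\{e\in\Sigma\setminus N: e\in\partial\Sigma\text{ or }f(e)\in\partial\Sigma\}.
\]
For $e\in E$, the orbit segment from $e$ to $f(e)$ defines a holonomy $g_e\colon l_e\to\Sigma'$ on an arc $l_e\subset\Sigma'$ with $e\in\inte l_e$. Take $l_e$ so short that $g_e$ takes time more than $\tau$ and that its orbit segments sweep out a set of diameter less than $3\epsilon$. The point $e$ divides $l_e$ into two closed halves. Applying Lemma \ref{carry} to each of these finitely many halves, we shrink $J$ so that no holonomy image of $J$ contains any of them.

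We now define holonomy images $J_0=J,J_1,J_2,\dots$ of $J$, all contained in $\Sigma'$ and meeting $\Sigma$. None of them can meet $N$.
\begin{itemize}
\item If $J_n$ misses $E$, then it misses $\partial\Sigma$ and so lies in $\Sigma$. The map $f$ is a holonomy on $J_n$, and we put $J_{n+1}=f(J_n)$.
\item If $J_n$ contains a point $e\in E$, then $J_n\subset l_e$, because it contains neither half of $l_e$. We put $J_{n+1}=g_e(J_n)$, which contains $f(e)\in\Sigma$.
\end{itemize}
Each step takes time more than $\tau$ and sweeps out a set of diameter less than $3\epsilon$. Let $\theta_n(x)$ be the time at which $x\in J$ completes $n$ steps. For $x,y\in J$, the piecewise linear map with $h(\theta_n(y))=\theta_n(x)$ for all $n\geq 0$ shows that $J$ is thin.
\end{proof}

\begin{lemma}\label{nonwandering}
If a finite union of separatrices is dense, then $\Omega(\phi)=S$ and there are no periodic points.
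\end{lemma}

\begin{proof}
If $V$ is open and $\phi_t(V)\cap V=\emptyset$ for all large $t$, then each orbit meets $V$ inside one compact orbit segment. So finitely many orbits cannot be dense in $V$, unless $V=\emptyset$. Hence $\Omega(\phi)=S$.

Suppose that $x$ is periodic, and let $l$ be a short section with endpoint $x$. The first return map $g$ to $l$ is defined near $x$, is increasing and fixes $x$. Suppose that $g(c)\ne c$ for some $c$ near $x$. Reversing time if necessary, we have $g(c)\in(x,c)$. Then $g$ maps $[x,c]$ into $[x,g(c)]$, and the points of $(g(c),c)$ are wandering. So $g$ is the identity near $x$. Periodic orbits then fill an open set, which no separatrix can meet.
\end{proof}

\section{Density of the separatrices}

We now recover the saddles and their separatrices from the absence of wandering and periodic points.

\begin{prop}\label{dense}
If $\sing$ is finite and nonempty, $\Omega(\phi)=S$ and there are no periodic points, then the singularities are of saddle type and the union of their separatrices is dense.
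\end{prop}

\begin{proof}
By Lemma \ref{isolate} we can construct $\Sigma$. By Lemma \ref{trap} each $\Sigma_i$ contains at most one point of $N$, so there are finitely many stable separatrices. The same holds for the unstable ones, and Lemma \ref{prongs} shows that the singularities are of saddle type.

If the separatrices are not dense, there is an arc $J\subset\Sigma$ that meets none of them. All the iterates of $f$ are defined on $J$. For each $q\in\partial\Sigma\cup\partial J$, mark the first of the points $f^{-1}(q),f^{-2}(q),\dots$ that lies in $J$, if there is one. The marked points cut $J$ into finitely many intervals. Let $I$ be one of them.

Suppose that $f^k$ is continuous on $I$ and that $f(I),\dots,f^k(I)$ miss $J$, where $k\geq0$. As $I$ has no marked points, $f^{k+1}(I)$ misses $\partial\Sigma\cup\partial J$. So $f^{k+1}$ is continuous on $I$, and $f^{k+1}(I)$ is either contained in $J$ or disjoint from it. It cannot be disjoint from $J$ at every step, because $\Omega(\phi)=S$. Hence there is $k_0$ such that every unmarked point of $J$ returns to $J$ within $k_0$ iterates.

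By ($*$) and compactness, there is $t_0$ such that every point of $J$ crosses $\Sigma$ at least $k_0$ times during $(0,t_0]$. Thus the unmarked points, and by continuity all points of $J$, return to $J$ at a time in $[\tau,t_0]$. Arguing in the same way for the reversed flow, and increasing $t_0$, we obtain
\[
V:=\phi_\R(J)=\phi_{[-t_0,t_0]}(J).
\]
So $V$ is compact and invariant. Since $\phi_\R(\inte J)$ is open, the frontier of $V$ is an invariant subset of $\phi_{[-t_0,t_0]}(\partial J)$. In the absence of periodic points, these two orbit segments contain no whole orbit. The frontier is therefore empty and $V=S$. This is impossible, because $V$ contains no singularity.
\end{proof}

\section{Singularities of saddle type}

The hypothesis on the index enters only in this section. We begin with the local reason why a saddle separates orbits.

\begin{lemma}\label{tripod}
Let $p$ be a singularity with an isolating disc and with finitely many, but at least three, prongs. Let $z$ be a point of a separatrix of $p$, interior to a section $l$. Suppose that $(x_n,y_n)$ are $\delta_n$-pairs with $\delta_n\to0$ and
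\[
x_n(0)=a_n,\qquad y_n(0)=\phi_{s_n}(b_n),
\]
where $a_n\neq b_n$ are points of $l$ converging to $z$ and $s_n\to0$. Then $z\notin[a_n,b_n]$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose that $z\in[a_n,b_n]$ along a subsequence. By symmetry assume that $\phi_t(z)\to p$ as $t\to+\infty$. Replacing an isolating disc by its image under a large negative time, we get an isolating disc $D$ whose interior contains the forward orbit of $z$.

Follow each prong from $p$ until it first meets $\partial D$. The resulting arcs meet only at $p$, since $D$ contains no whole regular orbit. An orbit segment in $\inte D$ that meets one of these arcs is contained in it. Let $\sigma$ be the arc through $z$. Together with two other arcs it cuts $D$ into three closed discs. Two of these, $D_1$ and $D_2$, contain $\sigma$, and $D_1\cap D_2=\sigma$.

A small flow box around $z$ meets the arcs only in its central orbit segment, and it has one half in $D_1$ and the other in $D_2$. So we may assume that $x_n(0)\in D_1$ and $y_n(0)\in D_2$. At least one of these two points is on none of the arcs, so its forward orbit reaches $\partial D$. Let $t_n>0$ be the first time at which $x_n$ or $y_n$ is in $\partial D$. Then $x_n(t_n)\in D_1$ and $y_n(t_n)\in D_2$.

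Along a subsequence these two points converge to a common limit $w\in\partial D\cap\sigma$. The forward orbit of $w$ lies in $\sigma$, and its backward orbit lies in $D$ by \eqref{exit}. This is impossible, because $D$ is isolating.
\end{proof}

\begin{prop}\label{converse}
If the singularities are of saddle type, none has index 0, and the union of their separatrices is dense, then $\phi$ is expansive.
\end{prop}

\begin{proof}
By Lemmas \ref{isolate} and \ref{prongs}, every singularity has an isolating disc and at least two prongs. Its index is not 0, so it has at least three.

Given $\beta>0$, take the sections of Lemma \ref{system} with $5\epsilon<\beta$. The separatrices are dense in every section. So, after a slight prolongation of the $\Sigma_i$, we may assume that all the points of $\partial\Sigma$ lie on separatrices. Define $\Sigma',\tau,N,f$ for these sections. Let $C$ be the union of $N\cup\partial\Sigma\cup f^{-1}(\partial\Sigma)$ with the corresponding set for the reversed flow. It is a finite set of points on separatrices.

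We claim that every small enough $\delta\in(0,\epsilon)$ has the following two properties.
\begin{enumerate}
\item[(i)] The distance between $\phi_{[-\tau,\tau]}(\Sigma)$ and $\phi_{\pm2\tau}(\Sigma)$ exceeds $\delta$.
\item[(ii)] If $(x,y)$ is a $\delta$-pair and $x(t)=a\in\Sigma_i$, then $y(t)=\phi_s(b)$ with $|s|<\tau$ and $b\in\Sigma_i$. Moreover, either $a=b$ or $[a,b]\cap C=\emptyset$.
\end{enumerate}
Property (i) holds because these sets are compact and disjoint. Suppose that (ii) fails, with $t=0$, for $\delta_n$-pairs $(x_n,y_n)$ with $\delta_n\to0$. We may assume that $a_n=x_n(0)\to z\in\Sigma$. For large $n$ we have $y_n(0)=\phi_{s_n}(b_n)$ with $b_n\in\Sigma'$, $b_n\to z$ and $s_n\to0$. As $\partial\Sigma\subset C$, the failure of (ii) means that $a_n\ne b_n$ and that $[a_n,b_n]$ meets $C$. Since $C$ is finite, $z\in C\cap[a_n,b_n]$ for large $n$, contrary to Lemma \ref{tripod}.

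Now let $(x,y)$ be a $\delta$-pair. If $x(0)=p\in\sing$, then $y$ stays in $D_p$ and so $y(0)=p$. Otherwise let $t_0$ be a time nearest to $0$ with $x(t_0)=a\in\Sigma$, and write $y(t_0)=\phi_s(b)$ as in (ii).

\emph{Case 1: $a=b$.} The orbit segments from $x(0)$ to $a$, from $a$ to $y(t_0)$ and from $y(t_0)$ to $y(0)$ have diameters at most $\epsilon$, $\epsilon$ and $\epsilon+2\delta$. Their union is an orbit segment of diameter less than $\beta$ that contains $x(0)$ and $y(0)$, as required.

\emph{Case 2: $a\neq b$.} We show that this cannot occur. We have
\begin{equation}\label{linked}
x(t_0)\in\phi_{(-\tau,\tau)}(a),\quad y(t_0)\in\phi_{(-\tau,\tau)}(b),\quad [a,b]\subset\Sigma\setminus C.
\end{equation}
In particular $f$ maps $[a,b]$ homeomorphically onto $[f(a),f(b)]$. Let $t_1>t_0$ be the first time at which $x$ completes the return from $a$ to $f(a)$ or $y$ completes the return from $b$ to $f(b)$. By symmetry suppose that $x$ does. Then $y(t_1)=\phi_u(b)$ with $-\tau<u\leq T(b)$.

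Between $t_0$ and $t_1$ the curve $x$ passes through $\phi_{2\tau}(a)$. By (i), $y$ cannot remain in $\phi_{[-\tau,\tau]}(b)$ all this time, so $u>\tau$. By (ii), $y(t_1)$ is within time $\tau$ of a crossing of $\Sigma$, and this crossing can only be $f(b)$. Since $f(a)\ne f(b)$, (ii) also shows that $[f(a),f(b)]$ lies in $\Sigma\setminus C$. Thus \eqref{linked} holds for $t_1,f(a),f(b)$.

By induction every iterate of $f$ is defined on all of $[a,b]$, so this arc meets no stable separatrix. Reversing time, it meets no unstable separatrix either. This contradicts their density.
\end{proof}

\section{Characterization}

We now allow $S$ to have boundary and prove the theorem.

\begin{teo}[Artigue \cite{A}]\label{main}
For a continuous flow $\phi$ on a compact connected surface $S$, with no singularity of index 0, the following conditions are equivalent:
\begin{enumerate}
\item $\phi$ is expansive;
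\item $\sing$ is finite and nonempty, $\Omega(\phi)=S$, and no point is periodic;
\item every singularity is of saddle type, and the separatrices have dense union in $S$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $\hat S$ be the double of $S$ along its boundary, with $\hat S=S$ if $\partial S=\emptyset$. Since $\partial S$ is invariant, $\phi$ and its mirror image define a continuous flow on $\hat S$. Each of the conditions (2) and (3) holds on $S$ if and only if it holds on $\hat S$. A boundary saddle with $n_h$ hyperbolic sectors becomes an interior saddle with $2n_h$, so the indices do not change.

$(1)\Rightarrow(2)$. There is $\delta>0$ such that no $\delta$-pair contained in one copy of $S$ is formed by two different orbits. Every orbit of $\hat S$ lies in one copy. Comparing orbits with a constant curve, we see that small discs around each singularity of $\hat S$ are isolating. In particular $\sing$ is finite.

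Let $W$ be given by Proposition \ref{thin}. In each copy of $S\setminus\partial S$, the complement of the closure of $W$ is open and invariant, so it must be empty. Hence $W$ is dense in $\hat S$. It follows that $\sing\neq\emptyset$, and Lemma \ref{nonwandering} gives the rest of (2).

$(2)\Rightarrow(3)$. Apply Proposition \ref{dense} to $\hat S$.

$(3)\Rightarrow(1)$. By Proposition \ref{converse} the flow on $\hat S$ is expansive, and so is its restriction to $S$.
\end{proof}

\begin{obs}
The implication $(1)\Rightarrow(2)$ uses only that, for some $\delta>0$, no $\delta$-pair is formed by two different orbits. Such flows are called \emph{geometric separating} in \cite{A2}. So the proof also recovers, for flows without singularities of index 0, the result of \cite{A2} that geometric separating flows of surfaces are expansive.
\end{obs}

\begin{thebibliography}{99}

\bibitem{A} A. Artigue, \emph{Expansive flows of surfaces}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 505--525; arXiv:1104.3273.

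\bibitem{A2} A. Artigue, \emph{Kinematic expansive flows}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 390--421; arXiv:1404.0599.

\bibitem{BW} R. Bowen and P. Walters, \emph{Expansive one-parameter flows}, J. Differential Equations \textbf{12} (1972), 180--193.

\bibitem{Ci} K. Ciesielski, \emph{The Poincar\'e--Bendixson theorem: from Poincar\'e to the XXIst century}, Cent. Eur. J. Math. \textbf{10} (2012), 2110--2128.

\bibitem{CGL} M. Cobo, C. Gutierrez and J. Llibre, \emph{Flows without wandering points on compact connected surfaces}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4569--4580.

\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{G} C. Gutierrez, \emph{Smoothing continuous flows on two-manifolds and recurrences}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 17--44.

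\bibitem{H1} O. H\'ajek, \emph{Sections of dynamical systems in $E^2$}, Czechoslovak Math. J. \textbf{15} (1965), 205--211.

\bibitem{H2} O. H\'ajek, \emph{Dynamical Systems in the Plane}, Academic Press, 1968.

\bibitem{Ha} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{HS} L. He and G. Shan, \emph{The nonexistence of expansive flow on a compact 2-manifold}, Chinese Ann. Math. Ser. B \textbf{12} (1991), 213--218.

\bibitem{JU} J. F. Jakobsen and W. R. Utz, \emph{The non-existence of expansive homeomorphisms on a closed 2-cell}, Pacific J. Math. \textbf{10} (1960), 1319--1321.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{K} M. Komuro, \emph{Expansive properties of Lorenz attractors}, The Theory of Dynamical Systems and its Applications to Nonlinear Problems (Kyoto, 1984), World Scientific, 1984, 4--26.

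\bibitem{MS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem{W} H. Whitney, \emph{Regular families of curves}, Ann. of Math. \textbf{34} (1933), 244--270.

\end{thebibliography}
\end{document}
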